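\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tw}{Tw}

\begin{document}
\title{Cohomology and twists for monoids of local homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deaconu, Kumjian and Muhly computed the sheaf cohomology of the groupoid of one local homeomorphism. We extend their theorem to actions of cancellative monoids by partially defined local homeomorphisms of an arbitrary space, and we find the exact condition on the monoid and the domains under which it extends. The condition holds for Ore monoids and for the groupoids of topological higher-rank graphs. For maps that commute along the edges of a finite graph, the answer is given by a Koszul complex of finite length. This formula holds for all everywhere defined maps if and only if the graph is chordal, and for all partially defined maps if and only if it is a forest. We also classify the twists and describe the Brauer group in higher rank.
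\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a topological space and let $P$ be a monoid with identity $e$. By an \emph{action} of $P$ on $X$ we mean a family of local homeomorphisms $\sigma_p:U_p\to X$, defined on open subsets of $X$ and written $x\mapsto xp$, such that $\sigma_e=\mathrm{id}_X$ and $x(pq)=(xp)q$, each side being defined exactly when the other is. The maps need not be surjective. Put $D_x=\{p\in P\mid x\in U_p\}$. The action is \emph{total} if $D_x=P$ for all $x$, and \emph{directed} if any two elements of $D_x$ have a common right multiple in $D_x$. An action determines a topological category
\begin{gather*}
C=\{(x,p)\in X\times P\mid x\in U_p\},\\
r(x,p)=x,\qquad s(x,p)=xp,\qquad (x,p)(xp,q)=(x,pq),
\end{gather*}
and inverting the arrows of $C$ gives an \'etale groupoid $\Gamma$ with unit space $X$. If $P$ lies in a group $G$ and the action is directed, then $\Gamma$ is the groupoid
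\begin{equation}\label{RW}
\{(x,pq^{-1},y)\in X\times G\times X\mid xp=yq\}
\end{equation}
of Renault and Williams \cite{RW}. Taking $P=\N^k$, one obtains the Deaconu--Renault groupoid of $k$ commuting local homeomorphisms, and also the boundary path groupoid of any compactly aligned topological $k$-graph \cite{Y,RW}.

For a total action of $\N$ on a second countable, locally compact, Hausdorff space, Deaconu, Kumjian and Muhly \cite{DKM} proved that
\begin{equation}\label{DKM}
Z^n_\Gamma(A)\simeq H^n(X,A)
\end{equation}
for every $\Gamma$-sheaf $A$. Here the $Z^n_\Gamma$ are the derived functors of the cocycle functor. From (\ref{DKM}) they obtained the cohomology, the twists and the Brauer group of $\Gamma$. One may read (\ref{DKM}) as saying that the cohomology of $C$ is unchanged when its arrows are inverted. In that form the statement makes sense for every action:
\begin{equation}\label{main}
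Z^n_\Gamma(A)\simeq H^{n+1}(C,X;A),\qquad H^n(\Gamma,A)\simeq H^n(C,A).
\end{equation}
The groups on the right, defined in Section 2, are built from the sheaf cohomology of the sets $U_p$. For a total action, (\ref{main}) gives a spectral sequence $H^p(P,H^q(X,A))\Rightarrow H^{p+q}(\Gamma,A)$.

Our first purpose is to decide how far (\ref{main}) is true. Call $I\subset D_x$ an \emph{ideal} if $IP\cap D_x\subset I$, and call an ideal \emph{connected} if it is not the disjoint union of two nonempty ideals. Borrowing a word from continuum theory, we say that $D_x$ is \emph{unicoherent} if the intersection of any two connected ideals is connected. A directed $D_x$ is unicoherent, since all its ideals are connected. Our main result, Theorem \ref{cohom}, asserts that (\ref{main}) holds whenever $P$ is cancellative and every $D_x$ is unicoherent. Nothing is assumed about $X$ or $A$. It also asserts that no weaker condition on the sets $D_x$ will do, even if $\Gamma$ is replaced by some other groupoid. In particular, a cancellative monoid satisfies (\ref{main}) for all total actions if and only if it is unicoherent. Without cancellation we still have a necessary and sufficient condition for each individual action (Lemma \ref{criterion}), but we do not classify the monoids.

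Our second purpose is to make (\ref{main}) as explicit as (\ref{DKM}). For a directed action of $\N^k$, Theorem \ref{koszul} gives a spectral sequence with $k$ columns,
\[
E_1^{p,q}=\bigoplus_{i_0<\dots<i_p}H^q(U_{i_0}\cap\dots\cap U_{i_p},A)\ \Longrightarrow\ Z^{p+q}_\Gamma(A),
\]
where $U_i$ is the domain of the $i$th generator. For one everywhere defined map this is (\ref{DKM}). There is a similar formula for maps that are required to commute only along the edges of a graph $\Theta$. By Theorem \ref{graphs} it holds for all total actions exactly when $\Theta$ is chordal, and for all actions exactly when $\Theta$ is a forest. Thus for $\N^k$ no condition on the domains is needed if and only if $k\le2$. In Section 4 we identify the twists over $\Gamma$ with multiplicative families of circle bundles over the sets $U_p$. Section 5 contains examples, including an obstruction to the construction of twists that first appears in rank three.

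Several parts of this picture were known. Kumjian and Li \cite{KL} extended the description of twists in \cite{DKM} to one partially defined map. Farsi, Huang, Kumjian and Packer \cite{FHKP} described the continuous one-cocycles for actions of $\N^k$. For totally disconnected $X$, Farsi, Kumjian, Pask and Sims \cite{FKPS} computed the homology of the groupoid of $k$ commuting surjective local homeomorphisms by a Koszul complex. In the same setting Steinberg \cite{St} found a resolution of length one for semi-saturated partial actions of free groups. Gillaspy and Kumjian \cite{GK} constructed maps from the cohomology of a $k$-graph to that of its groupoid, which need not be isomorphisms, and we use their free $\Gamma$-sheaves. For discrete categories, the comparison of a category with its groupoid of fractions is classical \cite{GZ,Q}.

\section{Cohomology Calculations}

In this section $C$ is any \emph{\'etale category}, that is, a topological category whose range and source maps $r,s:C\to X$ are local homeomorphisms. The product $cd$ is defined when $s(c)=r(d)$, and $X$ is identified with the open set of identities. No separation axiom is imposed. We call $C$ \emph{cancellative} if each of the equations $ac=ad$ and $cb=db$ implies $c=d$. The category of an action of a cancellative monoid is cancellative.

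Let $\iota:C\to\Gamma$ be the universal functor to a groupoid. To topologize $\Gamma$, consider the space of composable words in the letters $c$ and $c^{-1}$, the empty words forming a copy of $X$. This space is \'etale over $X$ through both $r$ and $s$. The groupoid $\Gamma$ is its quotient by the following moves: multiply two adjacent letters from $C$, delete an identity, or delete $cc^{-1}$ or $c^{-1}c$. The diagonal of a local homeomorphism is open, so each move is defined on an open set of words. Each move is continuous and commutes with $r$, so it is a local homeomorphism. Hence the quotient map is open. It is locally injective because $r$ factors through it. It follows that $\Gamma$ is an \'etale groupoid, that $\iota$ is a local homeomorphism, and that continuous functors from $C$ to topological groupoids extend uniquely and continuously to $\Gamma$.

For a directed action of $P\subset G$ this agrees with (\ref{RW}). Indeed, if $pa=qb\in D_x$, then $\iota(x,p)^{-1}\iota(x,q)=\iota(xp,a)\iota(xq,b)^{-1}$. So every element of $\Gamma$ has the form $\iota(x,p)\iota(y,q)^{-1}$. Its image $(x,pq^{-1},y)$ is a unit only if $(x,p)=(y,q)$, and therefore $\Gamma$ maps bijectively onto (\ref{RW}). The sets $\iota(U\times\{p\})\iota(V\times\{q\})^{-1}$, with $U$ and $V$ open, form a base for both topologies.

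A $\Gamma$-sheaf is a sheaf of abelian groups over $X$ with a continuous left action of $\Gamma$. These form an abelian category with enough injectives. As in \cite{K}, $H^n(\Gamma,\cdot)$ and $Z^n_\Gamma$ are the right derived functors of the invariant section functor and of the functor $Z_\Gamma$ of continuous one-cocycles. For a local homeomorphism $t:E\to X$, write $A(E)$ for the group of sections of $t^*A$. Let $F(E)$ be the free $\Gamma$-sheaf on the \'etale $\Gamma$-space $\Gamma\times_XE$ (see \cite[Section 3]{GK}). Its stalk at $x$ has as a basis the pairs $(\gamma,u)$ with $r(\gamma)=x$ and $s(\gamma)=t(u)$, and
\[
\Hom_\Gamma(F(E),A)=A(E).
\]
If $E'\subset E$ is open, then $F(E')\subset F(E)$. Hence $t^*Q$ is flabby whenever $Q$ is an injective $\Gamma$-sheaf.

Let $C^{(p)}$ be the space of composable $p$-tuples $(c_1,\dots,c_p)$, mapped to $X$ by $r(c_1)$, with $C^{(0)}=X$. The groups $A(C^{(p)})$ form a complex under
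\begin{align*}
\delta f(c_1,\dots,c_{p+1})={}&c_1f(c_2,\dots,c_{p+1})+\sum_{i=1}^p(-1)^if(c_1,\dots,c_ic_{i+1},\dots,c_{p+1})\\
&+(-1)^{p+1}f(c_1,\dots,c_p),
\end{align*}
where $C$ acts on $A$ through $\iota$, and $\delta f(c)=cf(s(c))-f(r(c))$ for $p=0$. Choose an injective resolution $A\to Q^*$. We write $H^n(C,A)$ for the total cohomology of the double complex $Q^q(C^{(p)})$, and $H^n(C,X;A)$ for that of the subcomplex $p\ge1$. By the remark on flabbiness, $H^n(C,A)$ is the usual sheaf cohomology of the simplicial space $C^{(*)}$, and there is a spectral sequence
\[
E_1^{p,q}=H^q(C^{(p)},A)\ \Longrightarrow\ H^{p+q}(C,A).
\]
For a total action of $P$ we have $C^{(p)}=X\times P^p$, so $E_2^{p,q}=H^p(P,H^q(X,A))$. The maps $H^0(\Gamma,Q^*)\to Q^*(X)$ and $Z_\Gamma(Q^*)\to Q^*(C)$ induce natural \emph{restriction maps}
\begin{equation}\label{res}
H^n(\Gamma,A)\to H^n(C,A),\qquad Z^n_\Gamma(A)\to H^{n+1}(C,X;A).
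\end{equation}

Whether these are isomorphisms turns out not to depend on the topology of $C$. A \emph{$C$-set} is a set $Y$ with a map $s:Y\to X$ and a right action of $C$, where $yc$ is defined when $s(y)=r(c)$, and $s(yc)=s(c)$. Let $C_Y$ be the discrete category with object set $Y$ and an arrow $(y,c)$ from $y$ to $yc$ for each such pair. Let $BY$ be the realization of its nerve, and put $H_n(Y)=H_n(BY,\Z)$. We call $Y$ connected if $BY$ is connected or empty, and unicoherent if the intersection of any two connected invariant subsets is connected. For invariant subsets we have $B(I\cup J)=BI\cup BJ$ and $B(I\cap J)=BI\cap BJ$, so the Mayer--Vietoris sequence is available. Homology also commutes with directed unions.

Two $C$-sets are attached to each $x\in X$. The first is $C^x=r^{-1}(x)\subset C$, which for a monoid action is $D_x$. The space $BC^x$ is contractible, since $x$ is an initial object. The second is $\Gamma^x=r^{-1}(x)\subset\Gamma$. The space $B\Gamma^x$ is the universal cover of the component of $x$ in the classifying space of the discrete category $C$ \cite[\S1]{Q}. We call $C$, or the action from which it comes, \emph{aspherical} if every $B\Gamma^x$ is contractible. Equivalently, $H_n(\Gamma^x)=0$ for all $n\ge2$ and all $x$.

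\begin{lemma}\label{criterion}
The restriction maps (\ref{res}) are isomorphisms for all $n\geq0$ and all $\Gamma$-sheaves $A$ if and only if $C$ is aspherical. In that case
\begin{equation}\label{row}
0\to H^0(\Gamma,Q)\to Q(X)\to Q(C)\to Q(C^{(2)})\to\cdots
\end{equation}
is exact for every injective $\Gamma$-sheaf $Q$.
\end{lemma}

\begin{proof}
Put $F_p=F(C^{(p)})$. The faces of $(\gamma,c_1,\dots,c_p)$ are obtained by multiplying two adjacent entries or by omitting the last one. They make $F_*$ a chain complex of $\Gamma$-sheaves with $\Hom_\Gamma(F_*,A)=A(C^{(*)})$. The stalk of $F_*$ at $x$ is the chain complex of $B\Gamma^x$. So the homology sheaf $\cH_n$ of $F_*$ has stalks $H_n(\Gamma^x)$. In particular, $\cH_0$ is the constant sheaf $\Z$ and $\cH_1=0$. For injective $Q$,
\[
H^n(Q(C^{(*)}))=\Hom_\Gamma(\cH_n,Q).
\]

Suppose $C$ is aspherical. Then (\ref{row}) is exact. Applying this to each $Q^q$ shows that the first restriction map is an isomorphism. A one-cocycle on $C$ is the same thing as a continuous functor $C\to A\rtimes\Gamma$ lifting $\iota$, so it extends uniquely to $\Gamma$. Thus $0\to Z_\Gamma(Q)\to Q(C)\to Q(C^{(2)})\to\cdots$ is exact as well, and the second restriction map is an isomorphism.

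Conversely, suppose $\cH_n\ne0$ for some $n\ge2$, and embed $\cH_n$ in an injective $Q$. Then $H^n(\Gamma,Q)=0$, whereas $H^n(C,Q)=\Hom_\Gamma(\cH_n,Q)\neq0$.
\end{proof}

We now want to recognize asphericity from $C$ without constructing $\Gamma$. Call a $C$-set $Y$ \emph{thin} if $yc=yd$ implies $c=d$. In that case $C_Y$ is a preorder, and each subset $yC$ is isomorphic to $C^{s(y)}$, so $B(yC)$ is contractible. The next lemma is in the spirit of the dimension theory of ordered sets (cf.\ \cite{M}).

\begin{lemma}\label{thin}
Let $Y$ be a $C$-set.
\begin{enumerate}
\item If $Y$ is not unicoherent, it has a connected invariant subset $I$ with $H_1(I)\ne0$.
\item If $Y$ is thin and unicoherent, then $H_n(I)=0$ for all $n\ge1$ and all invariant $I\subset Y$.
\item If $Y$ is thin and every $C^x$ is unicoherent, then $H_n(Y)=0$ for all $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I_1$ and $I_2$ are connected and $I_1\cap I_2$ is not, then $I=I_1\cup I_2$ is connected and $H_1(I)$ maps onto $\widetilde H_0(I_1\cap I_2)\ne0$. This proves (1).

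For (2) we use induction on $n$. For fixed $n$ it suffices to treat finitely generated $I$, and we use a second induction on the number of generators. Write $I=J\cup yC$ with $H_n(J)=0$. Since $H_n(yC)=0$, there is an exact sequence
\begin{equation}\label{MV}
0\to H_n(I)\to H_{n-1}(J\cap yC)\to H_{n-1}(J)\oplus H_{n-1}(yC).
\end{equation}
If $n=1$, the last map is injective, because each component of $J$ meets $yC$ in a connected set. If $n>1$, the middle group vanishes by the first induction.

For (3), use (\ref{MV}) in the same way. Its middle group vanishes for $n\ge2$ by (2), applied to the thin unicoherent set $yC\simeq C^{s(y)}$.
\end{proof}

To apply (3) to $\Gamma^x$ we need $\iota$ to be injective. For an action of a submonoid of a group this is clear, and for Ore monoids it is Ore's theorem. The argument below was suggested by one-dimensional manifolds: a local homeomorphism from a connected Hausdorff space to the line is injective. Compare Jekel's asphericity theorem for analytic foliations of codimension one \cite{J}.

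\begin{lemma}\label{embed}
If $C$ is cancellative and every $C^x$ is unicoherent, then $\iota:C\to\Gamma$ is injective.
\end{lemma}

\begin{proof}
Call a $C$-set \emph{separated} if $yc=y'c$ implies $y=y'$. Call it \emph{good} if it is thin, separated and unicoherent. Each $C^x$ is good. By Lemma \ref{thin}, a thin set is unicoherent exactly when $H_1$ vanishes on all its invariant subsets. So a directed union of good sets is good.

\emph{Step 1. If $K$ is connected and separated and $V$ is good, then every equivariant map $f:K\to V$ is injective.} Since $V$ is thin, $f$ is injective on each set $yC$. Suppose $f$ is injective on two connected invariant subsets $K_1$ and $K_2$ that meet. The set $N=f(K_1)\cap f(K_2)$ is connected, and $f$ has equivariant sections $g_i:N\to K_i$. As $K$ is separated, $g_1(v)=g_2(v)$ if and only if $g_1(vc)=g_2(vc)$. The two sections agree on the nonempty set $f(K_1\cap K_2)$, hence on all of $N$. Thus $f$ is injective on $K_1\cup K_2$. Any two points of $K$ lie in a union $y_1C\cup\dots\cup y_mC$ in which consecutive sets meet, so the claim follows by induction on $m$.

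\emph{Step 2. If $W$ is good, $w\in W$ and $s(c)=s(w)$, then $W$ embeds in a good set $W'$ containing an element $w'$ with $w'c=w$.} Let $V=C^{r(c)}$, and let $K$ be the component of $(w,c)$ in the separated $C$-set $W\times_XV$. By Step 1 both projections are injective on $K$. Glue along them to form $W'=W\cup_KV$. The element $w'=r(c)\in V$ satisfies $w'c=w$.

The set $W'$ is thin because $W$ and $V$ are. Suppose $a\in W$, $b\in V$ and $ad=bd$ in $W'$. Then $(ad,bd)\in K$. Since $K$ is a component, $(a,b)\in K$, so $a=b$ in $W'$. Hence $W'$ is separated. Finally, let $I\subset W'$ be invariant. By Lemma \ref{thin}(2) the sequence
\[
0\to H_1(I)\to H_0(I\cap K)\to H_0(I\cap W)\oplus H_0(I\cap V)
\]
is exact. Each component of $I\cap W$ meets $K$ in a connected set, because $W$ is unicoherent and $K$ is connected. So the last map is injective and $H_1(I)=0$. Thus $W'$ is good.

\emph{Step 3.} Apply Step 2 by transfinite induction to all the pairs $(w,c)$ of a good set, taking unions at limit stages. Starting from $C^x$, repeat this whole procedure countably many times and take the union. The result is a good set $W\supset C^x$ in which every $c\in C$ maps the fiber over $r(c)$ onto the fiber over $s(c)$. These maps are injective since $W$ is separated. So the action on $W$ factors through $\Gamma$. If $c,d\in C^x$ and $\iota(c)=\iota(d)$, then $c=xc=xd=d$ in $W$.
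\end{proof}

\begin{theorem}\label{cohom}
Let $C$ be an \'etale category with object space $X$ and groupoid $\Gamma$.
\begin{enumerate}
\item Suppose that $C$ is cancellative and that every $C^x$ is unicoherent. Then $C$ is an open subcategory of $\Gamma$, and for every $\Gamma$-sheaf $A$ and every $n\ge0$ restriction gives isomorphisms
\[
Z^n_\Gamma(A)\simeq H^{n+1}(C,X;A),\qquad H^n(\Gamma,A)\simeq H^n(C,A).
\]
\item Suppose that some $C^x$ is not unicoherent. Then there is a $C$-set $Y$ such that the groupoid of $C_Y$ is $Y\times Y$, while $H^2(C_Y,\T)\ne0$. No nonzero class in $H^2(C_Y,\T)$ is the pull-back of a class on any groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{embed} the local homeomorphism $\iota$ is injective, so each $\Gamma^x$ is thin. By Lemma \ref{thin}(3), $C$ is aspherical, and Lemma \ref{criterion} applies.

(2) Choose a connected invariant $I\subset C^x$ with $H_1(I)\neq0$, and let $Y=C^x\cup_IC^x$ be two copies of $C^x$ glued along $I$. Then $BY$ is the union of two contractible subcomplexes with connected intersection $BI$. It is therefore simply connected, and $H_2(Y)\simeq H_1(I)$. So the groupoid of $C_Y$ is $Y\times Y$, which has no cohomology in positive degrees, while $H^2(C_Y,\T)=\Hom(H_1(I),\T)\ne0$. Every functor from $C_Y$ to a groupoid factors through $Y\times Y$.
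\end{proof}

When $C$ comes from an action of $P$, the set $Y$ in (2) is a discrete space with an action of $P$, and $D_y=D_{s(y)}$ for all $y\in Y$. Thus the counterexample uses only sets $D_x$ that occur in the given action. For total actions the result reads as follows.

\begin{corollary}\label{total}
For a cancellative monoid $P$ the following are equivalent.
\begin{enumerate}
\item The intersection of any two connected right ideals of $P$ is connected.
\item The restriction maps (\ref{res}) are isomorphisms for all total actions of $P$, all $n$ and all $A$.
\end{enumerate}
If $P$ is a countable submonoid of a group, it suffices in (2) to consider actions by surjective local homeomorphisms of the Cantor set.
\end{corollary}

\begin{proof}
Only the last sentence remains to be proved. Let $P\subset G$ with $G$ countable, and let $I\subset P$ be a connected right ideal with $H_1(I)\ne0$. Let $\Omega$ be the Stone space of the Boolean algebra of subsets of $G$ generated by the sets $Ig$ and $\{g\}$. It is a compact, metrizable, totally disconnected right $G$-space containing $G$ as an orbit. The closure $\bar I$ is clopen and $P$-invariant, and $\bar I\cap G=I$. Hence $P$ acts on $\Omega'=\Omega\cup_{\bar I}\Omega$ by surjective local homeomorphisms.

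Put $Y=P\cup_IP\subset\Omega'$. Since $I$ is a component of the $P$-set $\bar I$, the composite $H_2(Y)\to H_2(\Omega')\to H_1(\bar I)$ of the inclusion with the Mayer--Vietoris boundary is nonzero. But $BY$ is simply connected, so every map from it to an aspherical complex is null-homotopic. Thus the action on $\Omega'$ is not aspherical. Neither is its product with the trivial action on the Cantor set.
\end{proof}

Cancellation cannot simply be omitted. The monoid $\{e\}\cup\{x_{ij}\mid i,j=1,2\}$ with $x_{ij}x_{kl}=x_{il}$ is unicoherent, but its classifying space is homotopy equivalent to $S^2$ \cite{F}, so its action on a point is not aspherical. In the directed case, however, much less than cancellation is needed. Suppose that $cC\cap dC\ne\emptyset$ whenever $r(c)=r(d)$, and that $ac=ad$ implies $cb=db$ for some $b$. By the calculus of fractions \cite[Chapter I]{GZ}, $\iota(c)=\iota(d)$ implies $cb=db$ for some $b$. Hence each category $C_{\Gamma^x}$ is filtered, so $B\Gamma^x$ is contractible \cite[\S1]{Q} and (\ref{main}) holds.

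\section{Koszul Complexes}

Let $\Theta$ be a simple graph with vertices $1,\dots,k$. Let $P_\Theta$ be the monoid with generators $e_1,\dots,e_k$ and relations $e_ie_j=e_je_i$ for adjacent $i$ and $j$. A complete graph gives $\N^k$, and a graph without edges gives a free monoid. An action of $P_\Theta$ is a family of local homeomorphisms $\sigma_i:U_i\to X$ such that $\sigma_i\sigma_j=\sigma_j\sigma_i$, with equality of domains, for adjacent $i$ and $j$. For a clique $S$, possibly empty, put $e_S=\prod_{i\in S}e_i$ and $U_S=U_{e_S}$. If the action is directed, then $U_S=\bigcap_{i\in S}U_i$.

We use the following standard facts \cite{CF}. The monoid $P_\Theta$ is cancellative. For each $w\in P_\Theta$ the set $T(w)=\{i\mid w\in e_iP_\Theta\}$ is a clique, and $w\in e_SP_\Theta$ if and only if $S\subset T(w)$.

For a $\Gamma$-sheaf $A$ put $(\sigma_i^*f)(x)=(x,e_i)f(\sigma_i(x))$, and define the \emph{Koszul complex}
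\[
K^p(A)=\bigoplus_{|S|=p}A(U_S),\qquad
(\delta f)_S=\sum_{j}(-1)^{j-1}(1-\sigma_{i_j}^*)f_{S\setminus i_j}.
\]
Here $S=\{i_1<i_2<\cdots\}$ runs over cliques, and restrictions to $U_S$ are understood. For a set $Y$ with an action of $P_\Theta$, let $K_p(Y)$ be the free abelian group on the pairs $(y,S)$ with $|S|=p$ and $ye_S$ defined, and put
\begin{equation}\label{cube}
\partial(y,S)=\sum_j(-1)^{j-1}\big[(y,S\setminus i_j)-(ye_{i_j},S\setminus i_j)\big].
\end{equation}
The next lemma is known from the work of Polyakova \cite{Po} and Husainov \cite{H}. We include a short proof.

\begin{lemma}\label{cubes}
The homology of $K_*(Y)$ is $H_*(Y)$.
\end{lemma}

\begin{proof}
The groups $H_*(Y)$ are the derived colimits of the constant functor $\Z$ on $C_Y$ \cite[\S1]{Q}. For $z\in Y$ let $L_p(z)$ be free on the triples $(y,S,q)$ with $|S|=p$, $q\in P_\Theta$ and $ye_Sq=z$. Under right multiplication on $q$, $L_p$ is a sum of representable functors. So it is projective, and its colimit is $K_p(Y)$. Define
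\[
\partial(y,S,q)=\sum_j(-1)^{j-1}\big[(y,S\setminus i_j,e_{i_j}q)-(ye_{i_j},S\setminus i_j,q)\big].
\]
This induces (\ref{cube}) on colimits, so it remains to show that $L_*(z)$ resolves $\Z$.

Filter $L_*(z)$ by the length of the word $w=e_Sq$. The associated graded complex is a direct sum over the pairs $(y,w)$ with $yw=z$. The summand for $(y,w)$ is the augmented chain complex of the simplex with vertex set $T(w)$. It is exact unless $w=e$, and the pair $(z,e)$ contributes one copy of $\Z$ in degree zero.
\end{proof}

\begin{theorem}\label{koszul}
Suppose that an action of $P_\Theta$ on $X$ is aspherical, as it is when every $D_x$ is unicoherent. Let $A\to Q^*$ be a resolution by $\Gamma$-sheaves that are flabby over $X$. Then the natural maps
\begin{equation}\label{kos}
H^n(\Gamma,A)\to H^n(\Tot K^*(Q^*)),\qquad Z^n_\Gamma(A)\to H^{n+1}(\Tot K^{\ge1}(Q^*))
\end{equation}
are isomorphisms. Hence there are first quadrant spectral sequences
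\begin{align}
E_1^{p,q}&=\bigoplus_{|S|=p}H^q(U_S,A)\ \Longrightarrow\ H^{p+q}(\Gamma,A),\label{ssH}\\
E_1^{p,q}&=\bigoplus_{|S|=p+1}H^q(U_S,A)\ \Longrightarrow\ Z^{p+q}_\Gamma(A),\label{ssZ}
\end{align}
in which $d_1$ is the Koszul differential. Conversely, if the maps (\ref{kos}) are isomorphisms for all $n$ and $A$, then the action is aspherical.
\end{theorem}

\begin{proof}
Filtering by $p$ gives the stated $E_1$ terms. A map from $Q^*$ to an injective resolution of $A$ is an isomorphism on $E_1$, so we may assume that $Q^*$ is injective. The maps (\ref{kos}) are then induced by $H^0(\Gamma,Q^*)\subset K^0(Q^*)$ and by the restriction of cocycles to the sets $U_i\times\{e_i\}$.

Formula (\ref{cube}) makes the sheaves $F'_p=\bigoplus_{|S|=p}F(U_S)$ into a complex with $\Hom_\Gamma(F'_*,A)=K^*(A)$. Its stalk at $x$ is $K_*(\Gamma^x)$, which has homology $H_*(\Gamma^x)$ by Lemma \ref{cubes}. Moreover, by the presentation of $P_\Theta$, sections $f_i\in A(U_i)$ extend to a cocycle on $C$ exactly when $f_i+\sigma_i^*f_j=f_j+\sigma_j^*f_i$ on $U_{\{i,j\}}$ for adjacent $i$ and $j$. The extension is unique. Thus $Z_\Gamma(A)=\ker(K^1(A)\to K^2(A))$. Both assertions now follow from the proof of Lemma \ref{criterion}, with $F'_*$ in place of $F_*$.
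\end{proof}

A graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{theorem}\label{graphs}
The isomorphisms (\ref{kos}) hold for all total actions of $P_\Theta$ if and only if $\Theta$ is chordal. They hold for all actions of $P_\Theta$ if and only if $\Theta$ is a forest.
\end{theorem}

\begin{proof}
Consider total actions if $\Theta$ is chordal, and arbitrary actions if $\Theta$ is a forest. We claim that $H_n(Y)=0$ for $n\ge2$ whenever $Y$ is a thin set with such an action. We use induction on $k$, the case $k=0$ being trivial.

There is a vertex whose set $L$ of neighbors is a clique \cite{Di}, and in a forest we may take $|L|\le1$. Number this vertex $k$. The pairs $(y,S)$ with $k\notin S$ span a subcomplex of $K_*(Y)$, which by induction has no homology in degrees $n\ge2$. The quotient complex is $K_{*-1}(Y')$. Here $Y'$ is the set of $y$ for which $ye_k$ is defined, and $m\in\N^L$ acts on $y\in Y'$ when $yme_k$ is defined. This action of $\N^L$ is thin. It is directed, because it is total or $|L|\le1$. So the components of $Y'$ are directed preorders, and $H_{n-1}(Y')=0$ for $n\ge2$. The claim follows.

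If $I$ is an ideal of some $D_x$, then $D_x\cup_ID_x$ is thin, and so $H_1(I)\simeq H_2(D_x\cup_ID_x)=0$. Thus $D_x$ is unicoherent by Lemma \ref{thin}(1), and Theorem \ref{koszul} applies.

For the converses, Theorems \ref{cohom}(2) and \ref{koszul} show that it is enough to find a set $D_x$ that is not unicoherent. Suppose that $1,\dots,m$ is an induced cycle with $m\ge4$, and write $P=P_\Theta$. The ideals $e_1P$ and $e_2P\cup\dots\cup e_mP$ are connected. Their intersection is the disjoint union of $e_1e_2P$ and $e_1e_mP$. So $P$ itself is not unicoherent.

Suppose finally that $1,2,3$ is a triangle. Let $P$ act on $D=\{e_S\mid S\subsetneq\{1,2,3\}\}$ by right multiplication, defined when the product lies in $D$. Then $D_e=D$. The ideals $\{e_1,e_1e_2,e_1e_3\}$ and $D\setminus\{e,e_1\}$ are connected, but their intersection $\{e_1e_2,e_1e_3\}$ is not.
\end{proof}

For $\N^k$ one may also add the generators one at a time. When $k=1$ and $U_1=X$, the following is the long exact sequence of \cite{DKM}.

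\begin{corollary}\label{les}
Given a directed action of $\N^k$, let $\Gamma'\subset\Gamma$ be the groupoid of $\sigma_1,\dots,\sigma_{k-1}$. For every $\Gamma$-sheaf $A$ there is an exact sequence
\[
\cdots\to H^n(\Gamma,A)\to H^n(\Gamma',A)\xrightarrow{1-\sigma_k^*}H^n(\Gamma'|_{U_k},A)\to H^{n+1}(\Gamma,A)\to\cdots.
\]
\end{corollary}

\begin{proof}
Directedness gives $\sigma_i(U_i\cap U_k)\subset U_k$ for $i<k$. So the first $k-1$ maps restrict to a directed action on $U_k$, and its groupoid is $\Gamma'|_{U_k}$. The summands of $K^*(Q^*)$ with $k\in S$ form a subcomplex, which is the Koszul complex of this restricted action shifted by one degree. The quotient is the Koszul complex of the first $k-1$ maps on $X$. Up to sign, the connecting map is induced by $1-\sigma_k^*$. Now apply Theorem \ref{koszul} to the three actions.
\end{proof}

Let $\cS$ and $\cR$ be the $\Gamma$-sheaves of germs of continuous functions with values in $\T$ and $\R$. For a second countable, locally compact, Hausdorff \'etale groupoid, the Brauer group $\Br(\Gamma)$ is isomorphic to $H^2(\Gamma,\cS)$ \cite[11.3]{KMRW}. In rank one it is also isomorphic to $H^3(\Gamma,\Z)$ \cite{DKM}. The next result gives the correction terms in higher rank.

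\begin{corollary}\label{brauer}
For a directed action of $\N^k$ on a second countable, locally compact, Hausdorff space $X$ there is an exact sequence
\[
H^2(\Gamma,\Z)\to H^2(K^*(\cR))\to\Br(\Gamma)\to H^3(\Gamma,\Z)\to H^3(K^*(\cR)).
\]
If $X$ is totally disconnected, then $H^n(\Gamma,A)\simeq H^n(K^*(A))$ for every $A$, so that $\Br(\Gamma)\simeq H^2(K^*(\cS))$. If $X$ is compact and nonempty, the action is total and $k\ge2$, then the kernel of $\Br(\Gamma)\to H^3(\Gamma,\Z)$ is uncountable.
\end{corollary}

\begin{proof}
The sheaf $\cR$ is acyclic on each $U_S$, so (\ref{ssH}) gives $H^n(\Gamma,\cR)\simeq H^n(K^*(\cR))$. The exact sequence now comes from $0\to\Z\to\cR\to\cS\to0$. If $X$ is totally disconnected, each $U_S$ is a disjoint union of compact open sets, and every sheaf on it is acyclic.

In the last case the Markov--Kakutani theorem gives a probability measure invariant under all the $\sigma_i$. Integration kills coboundaries, so it maps $H^2(K^*(\cR))$ onto $\R^{\binom k2}$. The groups $H^q(X,\Z)$ of a compact metrizable space are countable. By (\ref{ssH}), $H^2(\Gamma,\Z)$ is countable too.
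\end{proof}

\section{Twists}

Let $C$ again be an \'etale category and let $A$ be a $\Gamma$-sheaf. A \emph{twist} by $A$ over $C$ is an $r^*A$-torsor $T\to C$ with a continuous associative multiplication covering that of $C$, such that
\[
(a+t)(b+u)=(a+cb)+tu
\]
whenever $t$ lies over $c$. The isomorphism classes form a group $T_C(A)$ under Baer sum. For $C=\Gamma$ the units and inverses of $T$ exist automatically, and we recover the group $T_\Gamma(A)$ of \cite{K}. We write $\Tw(\Gamma)=T_\Gamma(\cS)$.

If $C$ comes from an action of $P$, a twist by $\cS$ over $C$ is a family of principal circle bundles $T_p\to U_p$ together with associative isomorphisms
\[
T_p\otimes\sigma_p^*T_q\longrightarrow T_{pq}\quad\text{over }U_{pq}.
\]
For $P=\N$ such a family amounts to the single bundle $T_1$. So the following theorem contains the descriptions of twists in \cite{DKM} and \cite{KL}.

\begin{theorem}\label{twists}
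If $C$ is aspherical, and in particular under the hypotheses of Theorem \ref{cohom}(1), then pull-back along $\iota$ is an isomorphism $T_\Gamma(A)\to T_C(A)$. Both groups are isomorphic to $Z^1_\Gamma(A)$.
\end{theorem}

\begin{proof}
Embed $A$ in an injective $\Gamma$-sheaf $Q$ and put $B=Q/A$. Let $E$ stand for either $C$ or $\Gamma$, and write $Z_E$ for continuous one-cocycles on $E$. Each $f\in Z_E(B)$ defines a twist
\[
T_f=\{(a,c)\mid c\in E,\ a\in Q_{r(c)},\ a+A=f(c)\},\qquad (a,c)(b,d)=(a+cb,cd).
\]
The map $f\mapsto T_f$ carries sums to Baer sums. The twist $T_f$ is trivial exactly when it has a continuous multiplicative section, that is, when $f$ lifts to $Z_E(Q)$.

We show that every twist $T$ over $E$ has this form. Since $r^*Q$ is flabby, the $r^*Q$-torsor induced from $T$ is trivial. So there is a continuous fiber-preserving map $h:T\to r^*Q$ with $h(a+t)=a+h(t)$. For $t$ and $u$ lying over composable $c$ and $d$, the element
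\[
\omega(c,d)=h(t)+c\,h(u)-h(tu)
\]
depends only on $(c,d)$. By associativity, $\omega$ is a cocycle in $Q(E^{(2)})$. Now $E$ is aspherical: this is assumed for $C$, and it is automatic for a groupoid. So $\omega=\delta g$ for some $g\in Q(E)$, by (\ref{row}). After subtracting $g$ from $h$ we have $\omega=0$. Then $f(c)=h(t)+A$ is a cocycle, and $t\mapsto(h(t),c)$ is an isomorphism of $T$ onto $T_f$.

Thus $T_E(A)$ is the cokernel of $Z_E(Q)\to Z_E(B)$. For $E=\Gamma$ this cokernel is $Z^1_\Gamma(A)$. Since restriction identifies $Z_\Gamma$ with $Z_C$, and $\iota^*T_f=T_{f\circ\iota}$, the theorem follows.
\end{proof}

Unicoherence is again the exact condition on the sets $C^x$. In the situation of Theorem \ref{cohom}(2), the nonzero classes in $H^2(C_Y,\T)$ give circle twists over $C_Y$ that come from no groupoid.

For $\N^k$ it is natural to ask which bundles can occur over the generators. Let $j_i:U_i\to\Gamma$ be the map $x\mapsto\iota(x,e_i)$.

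\begin{corollary}\label{five}
For a directed action of $\N^k$ on a second countable, locally compact, Hausdorff space, let $M$ be the group of all $(t_i)\in\bigoplus_iH^2(U_i,\Z)$ such that $t_i+\sigma_i^*t_j=t_j+\sigma_j^*t_i$ on $U_i\cap U_j$ for $i\neq j$. Then there is an exact sequence
\[
0\to H^2(K^*(\cS))\to\Tw(\Gamma)\to M\overset{o}{\longrightarrow}H^3(K^*(\cS)),
\]
in which a twist $\Lambda$ is sent to the Chern classes of the bundles $j_i^*\Lambda$. For $k\le2$ the last group is zero.
\end{corollary}

\begin{proof}
This is the exact sequence of low degree terms of (\ref{ssZ}), with $H^1(U_S,\cS)$ identified with $H^2(U_S,\Z)$. In the notation of the last proof, the edge map sends the class of $f\in Z_\Gamma(B)$ to the images of the sections $f\circ j_i$ under the connecting maps $B(U_i)\to H^1(U_i,\cS)$. These are the classes of the torsors $j_i^*T_f$.
\end{proof}

\section{Examples}

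We end with two computations and two examples of behavior that does not occur for a single map.\bigskip

\noindent\textbf{Example 1} Let $X=\T$ and $\sigma_i(z)=z^{n_i}$, where $n_1,\dots,n_k\ge2$. Put $g=\gcd(n_1-1,\dots,n_k-1)$. With coefficients in $\Z$, the spectral sequence (\ref{ssH}) has two rows. The bottom row is $\bigwedge^*\Z^k$ with zero differential, and taking stalks at the common fixed point $1$ splits it off. The top row is the Koszul complex of the integers $1-n_i$. After a change of basis it is that of $(g,0,\dots,0)$. Hence
\[
H^n(\Gamma,\Z)\simeq\Z^{\binom kn}\oplus(\Z/g\Z)^{\binom{k-1}{n-2}}.
\]
\medskip

\noindent\textbf{Example 2} Let $\Lambda$ be a $k$-graph with finitely many vertices and edges and no sources. Let $\N^k$ act on the infinite path space $X$ by the shifts, so that $\Gamma$ is the path groupoid $\mathcal G_\Lambda$. Let $A$ be a discrete abelian group. By Corollary \ref{brauer}, $H^*(\mathcal G_\Lambda,A)$ is the cohomology of $K^*(A)$.

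For $m\in\N^k$ consider the cochains $f$ such that each $f_S(x)$ depends only on the initial segment of $x$ of degree $m+e_S$. They form a subcomplex of $K^*(A)$. Up to sign it is the cubical cochain complex \cite{KPS} of the dual graph $m\Lambda$ of \cite{APS}, whose paths of degree $l$ are the paths of degree $m+l$ in $\Lambda$. Since $X$ is compact, these subcomplexes exhaust $K^*(A)$. Therefore, in every degree,
\[
H^n(\mathcal G_\Lambda,A)\simeq\varinjlim_{m\in\N^k}H^n(m\Lambda,A).
\]
The cohomology of $\Lambda$ is only the first term of this system, which accounts for the discrepancy observed in \cite{GK}. Note also that $\Br(\mathcal G_\Lambda)$ vanishes for $k=1$ \cite[11.8]{KMRW}, whereas by Corollary \ref{brauer} it is uncountable for every $k\ge2$.\bigskip

\noindent\textbf{Example 3} The obstruction $o$ of Corollary \ref{five} can be nonzero for $k=3$. On $X=\R^2/\Z^2$ let $\sigma_1$ and $\sigma_2$ be the translations by $(\alpha,0)$ and $(0,\beta)$, and let $\sigma_3$ be the identity. Let $L\to X$ be the quotient of $\R^2\times\T$ by
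\[
(u,v,z)\sim(u+1,v,z)\sim(u,v+1,e^{2\pi iu}z).
\]
The maps $\sigma_i$ act trivially on $H^2(X,\Z)$, so $(0,0,[L])\in M$. Suppose that $j_3^*\Lambda\simeq L$ for some twist $\Lambda$. Conjugation in $\Lambda$ gives an action of $\Gamma$ on $j_3^*\Lambda$, so $\sigma_1$ and $\sigma_2$ lift to commuting automorphisms of $L$. Any lifts have the form
\[
(u,v,z)\mapsto(u+\alpha,v,e^{2\pi i(\alpha v+f(u,v))}z),\qquad
(u,v,z)\mapsto(u,v+\beta,e^{2\pi ig(u,v)}z),
\]
where each of $f$ and $g$ is the sum of an integral linear form and a continuous periodic function. They commute only if
\[
\alpha\beta+f(u,v+\beta)-f(u,v)-g(u+\alpha,v)+g(u,v)
\]
is a constant integer. Integrating over $X$ gives $\alpha\beta\in\Z+\Z\alpha+\Z\beta$. Hence $o(0,0,[L])\ne0$ for $\alpha=\sqrt2$ and $\beta=\sqrt3$. For $\alpha=\beta=0$, on the other hand, the bundles $T_n=L^{\otimes n_3}$ define a twist by Theorem \ref{twists}. So the vanishing of the obstruction is not determined by the homotopy classes of the maps $\sigma_i$.\bigskip

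\noindent\textbf{Example 4} Let $P=\N\rtimes\N^\times$, with product $(b,a)(b',a')=(b+ab',aa')$. Any two elements have a common left multiple. So the total actions of the opposite monoid are directed, and all of them satisfy (\ref{main}).

In $P$ itself, the right ideals $(b,a)P$ and $(b',a')P$ meet exactly when the progressions $b+a\N$ and $b'+a'\N$ do. Thus $(0,3)P\cup(1,2)P\cup(1,3)P$ is connected, but its intersection with $(0,2)P$ is not. By Corollary \ref{total}, (\ref{main}) fails for some action of $P$ by surjective local homeomorphisms of the Cantor set.

\begin{thebibliography}{KMRW}

\bibitem[APS]{APS} S.~Allen, D.~Pask and A.~Sims, \emph{A dual graph construction for higher-rank graphs, and $K$-theory for finite 2-graphs}, Proc. Amer. Math. Soc. \textbf{134} (2006), 455--464.

\bibitem[CF]{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

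\bibitem[DKM]{DKM} V.~Deaconu, A.~Kumjian and P.~Muhly, \emph{Cohomology of topological graphs and Cuntz-Pimsner algebras}, J. Operator Theory \textbf{46} (2001), 251--264.

\bibitem[Di]{Di} G.~A.~Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem[FHKP]{FHKP} C.~Farsi, L.~Huang, A.~Kumjian and J.~Packer, \emph{Cocycles on certain groupoids associated to $\mathbb N^k$-actions}, arXiv:2010.03036.

\bibitem[FKPS]{FKPS} C.~Farsi, A.~Kumjian, D.~Pask and A.~Sims, \emph{Ample groupoids: equivalence, homology, and Matui's HK conjecture}, M\"unster J. Math. \textbf{12} (2019), 411--451.

\bibitem[F]{F} Z.~Fiedorowicz, \emph{A counterexample to a group completion conjecture of J.~C.~Moore}, Algebr. Geom. Topol. \textbf{2} (2002), 33--35.

\bibitem[GZ]{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

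\bibitem[GK]{GK} E.~Gillaspy and A.~Kumjian, \emph{Cohomology for small categories: $k$-graphs and groupoids}, Banach J. Math. Anal. \textbf{12} (2018), 572--599.

\bibitem[H]{H} A.~A.~Husainov, \emph{The homology groups of a partial trace monoid action}, arXiv:1111.0854.

\bibitem[J]{J} S.~Jekel, \emph{On two theorems of A.~Haefliger concerning foliations}, Topology \textbf{15} (1976), 267--271.

\bibitem[K]{K} A.~Kumjian, \emph{On equivariant sheaf cohomology and elementary $C^*$-bundles}, J. Operator Theory \textbf{20} (1988), 207--240.

\bibitem[KL]{KL} A.~Kumjian and H.~Li, \emph{Twisted topological graph algebras are twisted groupoid $C^*$-algebras}, arXiv:1507.04449.

\bibitem[KMRW]{KMRW} A.~Kumjian, P.~Muhly, J.~Renault and D.~Williams, \emph{The Brauer group of a locally compact groupoid}, Amer. J. Math. \textbf{120} (1998), 901--954.

\bibitem[KPS]{KPS} A.~Kumjian, D.~Pask and A.~Sims, \emph{Homology for higher-rank graphs and twisted $C^*$-algebras}, J. Funct. Anal. \textbf{263} (2012), 1539--1574.

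\bibitem[M]{M} B.~Mitchell, \emph{Rings with several objects}, Advances in Math. \textbf{8} (1972), 1--161.

\bibitem[Po]{Po} L.~Yu.~Polyakova, \emph{Resolutions of free partially commutative monoids}, arXiv:math/0606746.

\bibitem[Q]{Q} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[RW]{RW} J.~Renault and D.~Williams, \emph{Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2255--2283.

\bibitem[St]{St} B.~Steinberg, \emph{Partial actions of free groups and groupoid homology}, arXiv:2602.15170.

\bibitem[Y]{Y} T.~Yeend, \emph{Groupoid models for the $C^*$-algebras of topological higher-rank graphs}, J. Operator Theory \textbf{57} (2007), 95--120.

\end{thebibliography}

\end{document}
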